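\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cir}{\circlearrowright}

\title{A short proof of the characterization of ordered and\\ convex geometric trees with linear extremal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Kostochka, Mubayi and Verstra\"ete determined which ordered trees and which convex geometric trees have linear extremal function. We give a short, self-contained proof of both theorems, including the exact value $(k-1)n-\binom k2$ for ordered trees with $k$ edges. The proof needs no description of the trees in question, and it derives the convex geometric theorem from the ordered argument. It also raises the lower bound for nonlinear convex geometric trees from $\Omega(n\log\log n)$ to $\Omega(n\log n)$, which answers a question of those authors.
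\end{abstract}

\section{Introduction}

A graph is \emph{ordered} if its vertices are arranged on a line, and \emph{convex geometric} (\emph{cg}) if they are arranged on a circle. A copy of one such graph in another must preserve the left-to-right order or the clockwise cyclic order, respectively. We write $\ex_\to(n,F)$ and $\ex_\cir(n,F)$ for the largest number of edges in an ordered or cg graph on $n$ vertices with no copy of $F$.

An ordered tree $T$ has \emph{interval chromatic number} $\chi_i(T)=2$ if its color classes $I,J$ satisfy $I<J$, meaning that all of $I$ precedes all of $J$. A cg tree $T$ has \emph{cyclic chromatic number} $\chi_c(T)=2$ if its color classes lie on two disjoint arcs. Any other tree with an edge is avoided by the complete bipartite graph between two intervals, so its extremal function is quadratic.

\subsection{Ordered graphs}

The extremal theory of ordered graphs grew out of the work of F\"uredi and Hajnal~\cite{FH} and Tardos~\cite{T} on $0$--$1$ matrices, and was developed by Pach and Tardos~\cite{PT}. Deciding which patterns have linear extremal function remains a basic problem; see Geneson and Pettie~\cite{GP} for recent progress. For trees it was solved by F\"uredi, Kostochka, Mubayi and Verstra\"ete~\cite{FKMV} in terms of the ordered paths
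\[
P=\{13,14,24\},\qquad Q=\{13,15,23,24\},\qquad R=\{13,14,23,25\}.
\]

\begin{center}
\begin{tikzpicture}[scale=0.75]
\foreach \i in {1,...,4} \fill (\i,0) circle (2.5pt);
\foreach \a/\b in {1/3,1/4,2/4} \draw (\a,0) to[bend left=65] (\b,0);
\node at (2.5,-0.6) {$P$};
\begin{scope}[xshift=5cm]
\foreach \i in {1,...,5} \fill (\i,0) circle (2.5pt);
\foreach \a/\b in {1/3,1/5,2/3,2/4} \draw (\a,0) to[bend left=65] (\b,0);
\node at (3,-0.6) {$Q$};
\end{scope}
\begin{scope}[xshift=11cm]
\foreach \i in {1,...,5} \fill (\i,0) circle (2.5pt);
\foreach \a/\b in {1/3,1/4,2/3,2/5} \draw (\a,0) to[bend left=65] (\b,0);
\node at (3,-0.6) {$R$};
\end{scope}
\end{tikzpicture}

Figure 1: The three obstructions.
\end{center}

Reversing the order does not change an extremal function, so the list must be read up to reversal, as is done implicitly in~\cite{FKMV}. Call an ordered tree $T$ with $\chi_i(T)=2$ \emph{admissible} if it contains none of $P,Q,R$ and their mirror images.

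\begin{thm}[\cite{FKMV}]\label{ordered}
Suppose that $T$ is an ordered tree with $k$ edges and $\chi_i(T)=2$. If $T$ is admissible, then
\[
\ex_\to(n,T)=(k-1)n-\binom k2\qquad\text{for every } n\ge k+1 .
\]
If $T$ is not admissible, then $\ex_\to(n,T)=\Omega(n\log n)$.
\end{thm}

The proof in~\cite{FKMV} shows by induction and case analysis that the admissible trees form an explicit class, the $z$-trees, and then finds their extremal function by two further inductions. We bypass this classification. Long paths in an admissible tree are monotone, and applying this to just two paths produces a removable leaf. One induction then finishes the proof. Its edge-deletion step and the matching extremal graph come from~\cite{FKMV}; the step goes back to~\cite{FH}.

\subsection{Convex geometric graphs}

The corresponding problem for cg graphs is due to Bra\ss, K\'arolyi and Valtr~\cite{BKV}. A cg path is \emph{crossing} if two of its edges, drawn as chords, cross. Let $\mathcal P$ consist of the three cg graphs formed by placing two copies of $P$ on arcs with disjoint interiors. Explicitly, going once around the circle we meet
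\[
a_1<a_2<a_3<a_4\le b_1<b_2<b_3<b_4\le a_1,
\]
with zero, one or two equalities, and the edges are $a_1a_3,a_1a_4,a_2a_4$ and $b_1b_3,b_1b_4,b_2b_4$.

\begin{thm}\label{cg}
Suppose that $T$ is a cg tree with $k\ge2$ edges and $\chi_c(T)=2$. If $T$ contains neither a crossing four-edge path nor a member of $\mathcal P$, then
\[
\lfloor n/2\rfloor\le \ex_\cir(n,T)\le (k-1)n-\binom k2\qquad\text{for every } n\ge k+1 .
\]
Otherwise $\ex_\cir(n,T)=\Omega(n\log n)$.
\end{thm}

This was proved in~\cite{FKMV} with upper bound $2(k-1)n$ in the first case and lower bound $\Omega(n\log\log n)$ in the second, and the question whether $\Omega(n\log n)$ holds was left open there. That proof uses a second classification of trees, a bound from~\cite{BKV}, and a theorem of Tardos~\cite{T2} on subgraphs without certain edge-colored walks. We need none of these. The graphs that avoid $Q$ and $R$ on the line can be chosen invariant under a half-turn, and then they also work on the circle.

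The closest later work is the analogous theorem of Kucheriya and Tardos~\cite{KT} for edge-ordered graphs. Two of our steps have counterparts there: they examine the path joining two consecutive edges of a tree, and they treat the two bipartitions of a tree together. None of the proofs below relies on an outside result.

\section{Ordered trees}

Section~\ref{nonlinear} gives the constructions, Section~\ref{structure} finds the removable leaf, and Section~\ref{linear} completes the proof of Theorem~\ref{ordered}.

\subsection{Ordered trees with nonlinear extremal function}\label{nonlinear}

\textbf{Construction avoiding $P$.} This is a variant of the powers-of-two graphs in~\cite{FKMV}. Let $G_P$ have vertex set $[n]=\{1,\dots,n\}$, with $i<j$ adjacent when $i$ is odd and $j-i\in\{1,3,9,\dots\}$. It has $\Omega(n\log n)$ edges, each with an odd left end and an even right end. Suppose that $a<b<c<d$ and that $ac,ad,bd$ are edges. Then $c-a$ and $d-b$ are smaller powers of $3$ than $d-a$, so
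\[
d-a<(c-a)+(d-b)\le\tfrac23(d-a),
\]
which is absurd. Thus $G_P$ does not contain $P$.

\medskip\noindent
\textbf{Constructions avoiding $Q$ and $R$.} We use two orderings of the hypercube. Such constructions go back to F\"uredi and Hajnal~\cite{FH}, and the idea of reading the words backwards on one side is due, as far as we recall, to Tardos~\cite{T}. We claim no novelty for the graphs themselves.

Order $W=\{0,1\}^m$ lexicographically, and let $e_i$ be the $i$th unit vector. For $z,w\in W$, say that $z$ \emph{covers} $w$ if $z=w+e_i$ for some $i$. Let $f_R(w)$ be the complement of $w$, and let $f_Q(w)$ be that complement written backwards. For $F\in\{Q,R\}$, the graph $G_F$ has two copies $A<B$ of $W$ as its vertex set, and
\[
x\in A\text{ is adjacent to }p\in B\quad\Longleftrightarrow\quad f_F(x)\text{ covers }p .
\]
It has $2^{m+1}$ vertices and $m2^{m-1}$ edges. Adding isolated vertices gives $\Omega(n\log n)$ edges for every large order $n$.

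\begin{lem}\label{cube}
For $F\in\{Q,R\}$, the graph $G_F$ does not contain $F$.
\end{lem}

\begin{proof}
Write $f=f_F$. A copy of $Q$ or $R$ is a path $q\,x\,p\,y\,r$ with $x<y$ in $A$ and $q,r>p$ in $B$. It is $Q$ if $q>r$, and $R$ if $q<r$. Let $f(x)=p+e_i$ and $f(y)=p+e_j$, where $i\ne j$. The word $q$ arises from $p+e_i$ by changing a $1$ to a $0$, and since $q>p$, this change comes after position $i$. So $q$ first differs from $p$ in position $i$. Likewise $r$ first differs from $p$ in position $j$. Therefore $q>r$ if and only if $i<j$.

In $G_R$ we have $x=f(p)-e_i$ and $y=f(p)-e_j$, so $x<y$ gives $i<j$, and the path is $Q$. In $G_Q$ we have $x=f(p)-e_{m+1-i}$ and $y=f(p)-e_{m+1-j}$, so $x<y$ gives $i>j$, and the path is $R$.
\end{proof}

\subsection{Structure of admissible trees}\label{structure}

Let $T$ be an ordered tree with color classes $I<J$. For two vertices of the same class, say that $v$ is \emph{outside} $u$ if $v$ is the farther from the other class; that is, $v<u$ in $I$ or $v>u$ in $J$. A path $v_0v_1\dots v_\ell$ has \emph{signs} $s_0,\dots,s_{\ell-2}$, where $s_t=+$ if $v_{t+2}$ is outside $v_t$, and $s_t=-$ otherwise. Thus the interval spanned by the current edge grows at a $+$ and shrinks at a $-$. The path is \emph{monotone} if its signs are all equal. The following facts are read off from the definitions.

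\begin{itemize}
\item[(a)] A three-edge path is $P$ exactly when both ends lie under its middle edge, that is, when its signs are $+-$.
\item[(b)] A four-edge path is $Q$, $R$ or a mirror image of one of them exactly when both ends are outside its middle vertex, that is, when its signs are ${-}{-}{+}$ or ${-}{+}{+}$.
\item[(c)] A path has two crossing edges exactly when it is not monotone. Indeed, the edges of a monotone path are nested, while $s_t\ne s_{t+1}$ makes $v_tv_{t+1}$ cross $v_{t+2}v_{t+3}$.
\end{itemize}

\begin{lem}\label{monotone}
In an admissible tree, every path with at least four edges is monotone.
\end{lem}

\begin{proof}
By (a), every $-$ precedes every $+$. There are at least three signs, so if both kinds occur, then some three consecutive signs violate (b).
\end{proof}

\begin{lem}\label{leaf}
Let $T$ be an admissible tree with at least two edges. After reversing the order if necessary, the last vertex $y$ of $T$ is a leaf, and its neighbor $u$ is also adjacent to the second-to-last vertex $y'$.
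\end{lem}

\begin{proof}
Suppose that neither the first vertex $x$ nor the last vertex $y$ is a leaf. Extend the path from $x$ to $y$ by one edge at each end, obtaining $v_0\dots v_\ell$ with $v_1=x$ and $v_{\ell-1}=y$. No vertex is outside $x$ or $y$, so $s_1=-$ and $s_{\ell-3}=+$. This contradicts (a) if $\ell=3$, and Lemma~\ref{monotone} if $\ell\ge4$.

So we may assume that $y$ is a leaf. Its neighbor $u$ has a second neighbor, so $|J|\ge2$ and $y'\in J$. Hence the path from $y$ to $y'$ has even length. If it had four or more edges, it would be monotone, and its third vertex would lie strictly between $y'$ and $y$. There is no such vertex, so the path is $yuy'$.
\end{proof}

\subsection{Ordered trees with linear extremal function}\label{linear}

\begin{proof}[Proof of Theorem~\ref{ordered}]
If $T$ is not admissible, then it is avoided by $G_P$, $G_Q$, $G_R$ or a mirror image of one of them, and $\ex_\to(n,T)=\Omega(n\log n)$. Now let $T$ be admissible, with vertex set $[k+1]$, and let $n\ge k+1$.

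For the lower bound, fix an edge $ij$ of $T$ with $i<j$. A copy of $T$ in $[n]$ sends $ij$ to a pair $g<h$ for which the integers
\[
g-i,\qquad (h-g)-(j-i),\qquad (n-h)-(k+1-j)
\]
are nonnegative. Their sum is $n-k-1$, so there are $\binom{n-k+1}2$ such pairs. Deleting these pairs from the complete graph leaves a $T$-free graph with $\binom n2-\binom{n-k+1}2=(k-1)n-\binom k2$ edges.

For the upper bound we use induction on $k$, the case $k=1$ being trivial. Take $y,y',u$ from Lemma~\ref{leaf}. The tree $T'=T-y$ is admissible and has $k$ vertices, so in a copy of $T'$ in $[n]$ the image of $u$ is one of the $n-k+1$ vertices $u,\dots,u+n-k$. Let $G$ be a $T$-free graph on $[n]$. At each of these vertices delete the longest edge going to the right, if there is one, and call the result $G'$.

Suppose that $G'$ contains a copy of $T'$, with the edge $uy'$ sent to $gh$. Then $h$ is the last vertex of the copy. Since $gh$ survived, the edge deleted at $g$ ends beyond $h$, and it completes a copy of $T$ in $G$. Hence $G'$ is $T'$-free, and
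\[
e(G)\le (k-2)n-\binom{k-1}2+(n-k+1)=(k-1)n-\binom k2. \qedhere
\]
\end{proof}

\section{Convex geometric trees}

Let $T$ be a cg tree whose color classes $I,J$ lie on disjoint arcs. Cutting the circle in either of the two gaps between the arcs gives an ordered tree: $T_1$ with $I<J$, or $T_2$ with $J<I$. Theorem~\ref{cg} depends only on whether one of these is admissible. Section~\ref{cgnonlinear} treats the case where neither is, Section~\ref{cgstructure} translates the condition into forbidden subgraphs, and Section~\ref{cglinear} concludes.

\subsection{Convex geometric trees with nonlinear extremal function}\label{cgnonlinear}

\begin{lem}\label{lower}
If neither $T_1$ nor $T_2$ is admissible, then $\ex_\cir(n,T)=\Omega(n\log n)$.
\end{lem}

\begin{proof}
We regard the graphs of Section~\ref{nonlinear} as cg graphs.

Suppose first that both $T_1$ and $T_2$ contain $P$. In a cg copy of $T$ in $G_P$, one color class is odd and the other is even. The smallest vertex of the copy is a left end, hence odd, and the largest is a right end, hence even. So the cut between $n$ and $1$ falls in a gap between the two classes. The copy is then an ordered copy of $T_1$ or $T_2$, which is impossible since $G_P$ avoids $P$.

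Otherwise one of $T_1,T_2$ contains $Q$, $R$ or a mirror image. Reflecting $T$ and renaming its classes if necessary, we may assume that $T_1$ contains $F\in\{Q,R\}$. The map $f=f_F$ is an involution that reverses the covering relation, so
\[
f(x)\text{ covers }p\quad\Longleftrightarrow\quad f(p)\text{ covers }x .
\]
Thus the half-turn exchanging $A$ and $B$ is an automorphism of the cg graph $G_F$. A cg copy of $T$ in $G_F$ has one class in $A$ and the other in $B$, and after a half-turn we may assume that $I$ lies in $A$. It is then an ordered copy of $T_1$, contrary to Lemma~\ref{cube}.
\end{proof}

\subsection{Structure of trees avoiding $\mathcal P$ and crossing four-edge paths}\label{cgstructure}

\begin{lem}\label{cut}
One of $T_1,T_2$ is admissible if and only if $T$ contains neither a crossing four-edge path nor a member of $\mathcal P$.
\end{lem}

\begin{proof}
Suppose that $T_1$, say, is admissible. By Lemma~\ref{monotone} and (c), $T$ has no crossing four-edge path. It has no member of $\mathcal P$ either: the cut would miss one of the two arcs, and the copy of $P$ on that arc would survive in $T_1$.

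Conversely, suppose that $T$ has no crossing four-edge path. By (c), in $T_1$ and $T_2$ all four-edge paths are monotone, and hence so are all longer paths. By (b), neither tree contains $Q$, $R$ or a mirror image. It remains to find a member of $\mathcal P$ when both contain $P$.

Let $e$ and $e'$ be the middle edges of copies of $P$ in $T_1$ and $T_2$, respectively. Work in $T_1$, and write $[e]$ for the interval spanned by $e$. The first copy lies within $[e]$, and the two ends of the second copy lie beyond $[e']$, one on each side. We claim that $[e]\subseteq[e']$. If $e\ne e'$, take the path in $T$ with first edge $e$ and last edge $e'$. Extend it at the start by an edge of the first copy, and at the end by an edge of the second. The result has at least four edges and its first sign is $+$. So all its signs are $+$, which proves the claim.

On the circle, the first copy occupies the arc $[e]$, and the second occupies the closed arc complementary to $[e']$. These arcs have disjoint interiors, so the two copies form a member of $\mathcal P$.
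\end{proof}

\subsection{Convex geometric trees with linear extremal function}\label{cglinear}

\begin{proof}[Proof of Theorem~\ref{cg}]
If $T$ contains a crossing four-edge path or a member of $\mathcal P$, apply Lemmas~\ref{cut} and~\ref{lower}. Otherwise, by Lemma~\ref{cut}, we may assume that $T_1$ is admissible. Cutting a $T$-free cg graph anywhere gives a $T_1$-free ordered graph, so Theorem~\ref{ordered} yields
\[
\ex_\cir(n,T)\le\ex_\to(n,T_1)=(k-1)n-\binom k2 .
\]
Finally, a matching with $\lfloor n/2\rfloor$ edges contains no tree with two or more edges.
\end{proof}

\end{document}
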